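# Decoherence of spin echoes across a cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, beyond linear response, the purity fidelity of a connected block of a long spin chain. We consider any mixing dual-unitary circuit and any static gate perturbation of strength $\delta$ with Kubo coefficient $\sigma>0$. In the thermodynamic limit we prove that the purity fidelity of a random product state approaches $\exp(-2\sigma\delta^2t^2)$ as $\delta\to0$, uniformly in the time $t$. Neither the gates nor the perturbation are averaged over. For the self-dual kicked Ising chain the law is $\exp(-4\delta^2t^2)$ at all but countably many values of the field. By contrast, the decay is at most exponential in $\delta t$ for the gapped transverse-field chain, and it tends to $1/\cosh(2\delta t)$ for an integrable XXZ circuit. For a connected block the gaussian law thus belongs to mixing dynamics, and the accepted ordering of mixing and integrable chains is reversed.

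## 1. Introduction

The entanglement left behind by an imperfect time reversal is commonly thought to follow the decay of the fidelity $F$. Prosen and Seligman [1] measured it by the *purity fidelity* $F_{\rm P}$. Building on [2], they expressed its second-order term through time correlations of the perturbation. For mixing dynamics they assumed that higher correlations factorize, and obtained an exponential whose rate does not depend on how the system is divided. For integrable dynamics they found a quadratic onset and numerical evidence for a gaussian. They concluded that integrable chains decohere faster, even when cut into two connected pieces. Later work [3–5] keeps this picture for random states, and adds the rigorous inequality $F_{\rm P}\ge|F|^4$.

Locality points in another direction. Schuster and Yao [6] argued phenomenologically that noise makes the echo of a local observable decay as a gaussian in a chaotic chain, because errors accumulate over a light cone. They conjectured the same for static perturbations. Coherent errors have also been treated within scramblon theory [7]. We take the light-cone picture from [6], but we know of no proof of a decay law for purity fidelity, beyond linear response, in a clean chaotic chain. A static perturbation leaves nothing to average over, and we shall see that its two-point correlations do not determine the answer.

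Here we give such a proof for dual-unitary circuits [8, 9], a class that contains the self-dual kicked Ising chain [10]. We use Gordin's martingale decomposition [11], Nagaev's perturbed transfer operator [12], and Volný's device of treating a two-dimensional field in strips of fixed width [13]. The new steps are to find this structure in the non-commuting echo operator, and to control all of its Schmidt coefficients rather than only its trace.

Consider a ring with an even number $L$ of sites, each with $q$ states. The propagator $U(t)$ consists of $t$ layers of one two-site gate $g$, placed alternately on even and odd bonds. The perturbed propagator $U_\delta(t)$ is built from
$$g_\delta=g\,e^{-i\delta a},\qquad \delta>0, \tag{1}$$
where $a$ is hermitian and, without loss of generality, traceless. The central system is a block of $L_{\rm c}$ consecutive sites, the other $L_{\rm e}$ sites form the environment, and $\ell=\min(L_{\rm c},L_{\rm e})$. The initial state is $|\psi\rangle=|\psi_{\rm c}\rangle\otimes|\psi_{\rm e}\rangle$ with independent Haar random factors, and $\langle\cdot\rangle_\psi$ is the average over them. With $M_t=U_\delta(t)^\dagger U(t)$, the purity fidelity is
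$$F_{\rm P}(t)={\rm tr}\,\rho_{\rm c}^2,\qquad \rho_{\rm c}={\rm tr}_{\rm e}\,M_t|\psi\rangle\langle\psi|M_t^\dagger . \tag{2}$$
As in the theory of the mixing regime in [1], both parts are made large before the time is.

We write $\langle O\rangle$ for the normalized trace and $\|O\|=\langle O^\dagger O\rangle^{1/2}$. A subscript, as in $\langle O\rangle_r$, denotes the normalized partial trace over the named factors. This is an orthogonal projection on the space of operators.

Section 2 derives the general law, which is stated as a theorem in section 2.3. Section 3 applies it to the kicked Ising chain and treats the integrable case. Section 4 discusses the scope of the results.

## 2. The relation between purity fidelity and mixing along light rays

A gate belongs to the *cone* of a cut if it crosses the cut, or comes causally after a gate that does. For $2t\le\ell$ the two cones act on disjoint sets of sites. All other gates can be applied first, and none of them crosses a cut. Up to unitaries acting separately on the central system and the environment, $M_t$ is therefore the tensor product of the echoes of the two cones. Their depths $t_1,t_2$ equal $t$ or $t-1$, according to the parity of the cuts.

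Write $g=Pw$, with $P$ the swap, and follow the sites through the swaps. A cone of depth $t$ consists of right-moving lines $r_1,\dots,r_t$ from one side of the cut and left-moving lines $l_1,\dots,l_t$ from the other. The gate $w$ acts once on each pair $(r_j,l_k)$ with $(j,k)$ in
$$\Delta_t=\{(j,k):\ j,k\ge1,\ j+k\le t+1\},$$
in order of increasing $j+k$. Equivalently, the gates may be applied row by row (fixed $j$) or column by column (fixed $k$). Call their product $V$, and its perturbed version $V_\delta$. The swaps cancel in the echo, which is the adjoint of
$$W_t=V^\dagger V_\delta . \tag{3}$$

Let $s_1(O)\ge s_2(O)\ge\dots$ be the operator Schmidt coefficients [14] of $O$ between the $r$ and the $l$ lines. They are the singular values of the matrix of $O$ in a product of orthonormal operator bases. Hence
$$s_1(O)=\max_{\|y\|=\|y'\|=1}|\langle(y\otimes y')^\dagger O\rangle|\le\|O\| \tag{4}$$
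is a norm, and $|s_i(O)-s_i(O')|\le s_1(O-O')$. For a unitary, $\sum_is_i^2=1$. We put
$$\Pi(t)=\sum_is_i(W_t)^4,\qquad F^\infty_{\rm P}(t)=\Pi(t_1)\,\Pi(t_2). \tag{5}$$
Section 2.3 shows, for an arbitrary gate, that $F_{\rm P}^\infty$ is the thermodynamic limit of $F_{\rm P}$.

We now make two assumptions. The first is that $g$ is *dual-unitary*, meaning that the partial transpose of $w$ is unitary. We do not require this of $g_\delta$.

The ordered product $V$ of any set of gates $(j,k)$ inherits this property. Within a row the gates act on different $l$ lines, so transposition of those lines acts gate by gate. A row thus has a unitary partial transpose over $l$, and hence also over $r$. Different rows act on different $r$ lines, so the argument can be repeated. It follows that
$$\langle V^\dagger yV\rangle_r=\langle y\rangle,\qquad \langle V^\dagger y'V\rangle_l=\langle y'\rangle \tag{6}$$
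for every $y$ on the $r$ lines and $y'$ on the $l$ lines.

For the second assumption, let $C$ be a column in which one $l$ line crosses $r_1,\dots,r_m$. The map
$$\Phi_m(y)=\langle C^\dagger yC\rangle_l \tag{7}$$
propagates two-point correlations of observables of width $m$ along a light ray [8, 9]. We call the circuit *mixing* if $\Phi_m^n(y)\to\langle y\rangle$ as $n\to\infty$, for all $m$ and $y$, and likewise with $r$ and $l$ exchanged. This amounts to the absence of solitons [15]. Nothing is assumed about higher correlations or about uniformity in $m$.

### 2.1. Linear response

By mixing, the equation $\Phi_1(\xi_r)-\xi_r=\langle a\rangle_l$ has a traceless hermitian solution $\xi_r$ on the $r$ line. Its mirror image defines $\xi_l$. Put
$$\xi=\xi_r+\xi_l,\qquad b=a+\xi-w^\dagger\xi w,\qquad \sigma=\langle b^2\rangle . \tag{8}$$
Then (6) gives $\langle b\rangle_r=\langle b\rangle_l=0$.

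Let $b_{jk}$ be $b$ placed at the gate $(j,k)$ and conjugated by the unperturbed gates preceding it. Define $a_{jk}$ in the same way. The operator $b_{jk}$ acts only on $r_1,\dots,r_j$ and $l_1,\dots,l_k$, and
$$\langle b_{jk}\rangle_{r_j}=\langle b_{jk}\rangle_{l_k}=0,\qquad \langle b_{jk}b_{j'k'}\rangle=\sigma\,\delta_{jj'}\delta_{kk'} . \tag{9}$$
To see the first identity, write $b$ as a sum of products with traceless $r$ factors, and apply (6) to the earlier gates of row $j$. The earlier rows do not touch $r_j$. The second identity is its mirror image. Orthogonality follows by tracing over a line on which only one of the two operators acts.

Let $\Xi$ be the sum of $\xi_r$ over all $r$ lines and $\xi_l$ over all $l$ lines. The extra terms in (8) telescope:
$$\sum_{\Delta_t}a_{jk}=\sum_{\Delta_t}b_{jk}+V^\dagger\Xi V-\Xi,\qquad \|\Xi\|=O(\sqrt t). \tag{10}$$
Thus $\sigma=\lim_{t\to\infty}\|\sum a_{jk}\|^2/|\Delta_t|$ is the Kubo coefficient per gate. We assume $\sigma>0$. In this normalization the exponential law of [1] reads $\exp(-\sigma L\delta^2t)$.

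The linear response formula of [1] involves the squared norm of that part of (10) whose two partial traces vanish. By (9) this equals $\sigma t^2/2+O(t^{3/2})$ for each cone. So the coefficient of $\delta^2$ in $1-F_{\rm P}^\infty$ is $2\sigma t^2+O(t^{3/2})$. It is quadratic in time although the dynamics is mixing.

### 2.2. Beyond the linear response

We work with the gate
$$w(z)=e^{iz\xi}\,w\,e^{-iza}\,e^{-iz\xi}=w\exp\!\big(-izb-iz^2b'+O(z^3)\big). \tag{11}$$
It is entire in $z$ and unitary for real $z$. Its determinant is constant, so $\langle b'\rangle=0$. The cone built from $w(\delta)$ is $e^{i\delta\Xi}V_\delta e^{-i\delta\Xi}$.

*2.2.1. A strip of fixed width.* Fix $m$. Constants in this subsection may depend on $m$. Let $R(z)$, with $z\in\mathbb C^m$, be a rectangle of $m$ rows and $n$ columns in which row $j$ uses $w(z_j)$. Let $C(z)$ be one of its columns. The echo of the rectangle is a product over rows, so its Taylor series begins
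$$N(z)=R(0)^\dagger R(z)=1-i\sum_jz_jB_j-\sum_jz_j^2Q_j-\sum_{j>j'}z_jz_{j'}B_jB_{j'}+\dots \tag{12}$$
Here $B_j=\sum_kb_{jk}$, and the expansion defines $Q_j$. Tracing out the $l$ lines one by one gives
$$\langle N(z)^\dagger N(z')\rangle_l=\mathcal T^n(1),\qquad \mathcal T(y)=\langle C(z)^\dagger y\,C(z')\rangle_l . \tag{13}$$

The finite matrix $\mathcal T$ is analytic in $(\bar z,z')$ and equals $\Phi_m$ at the origin. By mixing, near the origin it has a simple analytic eigenvalue $\lambda$ close to $1$. The rest of its spectrum stays in a disc of radius less than $1$.

Write $O_p$ for terms of order $p$ in $(\bar z,z')$. Since $\langle b_{j1}\rangle_l=0$, we have $\mathcal T(1)=1+O_2$. The eigenvector with unit normalized trace is therefore $1+O_2$. Since $\Phi_m$ preserves the trace, (9) and $\langle b'\rangle=0$ give
$$\lambda=\langle C(z)^\dagger C(z')\rangle+O_3=1-\frac\sigma2\sum_j(\bar z_j-z_j')^2+O_3 .$$
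Consequently, as $n\to\infty$,
$$\big\langle N(z/\sqrt n)^\dagger N(z'/\sqrt n)\big\rangle_l\ \to\ \exp\Big(-\frac\sigma2\sum_j(\bar z_j-z'_j)^2\Big), \tag{14}$$
uniformly on compact sets. The limit is a multiple of the identity on the $r$ lines.

By Cauchy's formula the Taylor coefficients in (14) converge as well:
$$\frac{\langle B_jB_{j'}\rangle_l}{n}\to\sigma\delta_{jj'},\qquad \frac{\langle Q_j\rangle}{n}\to\frac\sigma2,\qquad \frac{\langle Q_j^\dagger Q_{j'}\rangle}{n^2}\to\frac{\sigma^2}4(1+2\delta_{jj'}). \tag{15}$$
The last two limits imply
$$\Big\|\frac1n\sum_jQ_j-\frac{m\sigma}2\Big\|\to\sigma\sqrt{m/2}. \tag{16}$$

Equation (14) also bounds $\|N(z/\sqrt n)\|$ for $|z_j|\le1$, uniformly in $n$. Put $N=N(\delta,\dots,\delta)$, with $\delta\sqrt n\le1/2$. By Cauchy's estimates, truncating (12) after order $p$ leaves an error of norm $O((\delta\sqrt n)^{p+1})$. By (9), the trace over the $r$ lines annihilates $B_j$, and also $B_jB_{j'}$ for $j>j'$.

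Define
$$\mu=e^{-\sigma\delta^2mn/2},\qquad E=\langle N\rangle_r-\mu,\qquad D=N+i\delta\sum_jB_j-\langle N\rangle_r .$$
We have shown that there are $n_0$ and $c_m$ such that, for $n\ge n_0$ and sufficiently small $\delta^2n$,
$$N=\mu-i\delta\sum_jB_j+D+E, \tag{17}$$
$$\langle D\rangle_r=0,\qquad \|D\|\le c_m\delta^2n,\qquad \|E\|\le\sigma\sqrt m\,\delta^2n, \tag{18}$$
$$\big[\langle B_jB_{j'}\rangle_l\big]_{j,j'=1}^m\le2\sigma n . \tag{19}$$
The last line is an inequality for a matrix with operator entries. What matters in (18) is that the bound on $E$ grows like $\sqrt m$, whereas $1-\mu$ grows like $m$.

*2.2.2. Regime of mixing.* Fix $\Lambda>0$ and $m$, and take an integer $T\le\min(t,\Lambda/\delta)$. Below, $o(1)$ refers to $\delta\to0$ at fixed $\Lambda$ and $m$, uniformly in $t$ and $T$.

The last $T$ rows of $\Delta_t$ form a copy of $\Delta_T$. If $V_0$ and $V_{0,\delta}$ are the unperturbed and perturbed products of the other rows, then
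$$W_t=(V_0^\dagger W_TV_0)\,G_0,\qquad G_0=V_0^\dagger V_{0,\delta}.$$
The unitary $G_0$ equals $1$ when $T=t$.

Divide the copy of $\Delta_T$ into strips. Strip $\nu$ has the rows $(\nu-1)m<j\le\nu m$ of the copy and the columns $k\le n_\nu=T+1-\nu m$. We keep the strips $\nu=1,\dots,p$ for which $n_\nu\ge n_0$. The remaining gates form $O(T)$ triangles of bounded size. These act on disjoint lines, and no gate of a strip comes causally after them. Counting gates,
$$\sum_\nu mn_\nu=\frac{T^2}2+O(T),\qquad \delta^2\sum_\nu n_\nu\le\frac{\Lambda^2}m . \tag{20}$$

We now discard the two factors $e^{\pm i\delta\Xi}$ of this copy, and the joint echo of its small triangles. Each of the three has the form $e^{iH}$, where $H$ is a sum of $O(T)$ terms of size $O(\delta)$ on disjoint lines. The terms are traceless; for the triangles this holds because $\det w(z)$ is constant. They are therefore orthogonal, and
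$$\|e^{iH}-1\|\le\|H\|=O(\delta\sqrt T)=o(1).$$
It follows that
$$\|W_t-G_p\|=o(1),\qquad G_\nu=\tilde N_\nu G_{\nu-1}. \tag{21}$$
Here $N_\nu$ is the echo of strip $\nu$. A tilde denotes conjugation by $V_0$ and the earlier unperturbed strips. Neither these gates nor $G_{\nu-1}$ act on the $r$ lines of strip $\nu$ or of later strips.

Since $\delta^2n_\nu\le\Lambda\delta$, equation (17) applies to every strip. With $\gamma_\nu=\prod_{\nu'>\nu}\mu_{\nu'}\le1$, iteration gives
$$G_p=\gamma_0G_0+\sum_\nu\gamma_\nu\Big(\tilde E_\nu+\tilde D_\nu-i\delta\sum_{j\in\nu}\tilde B_j\Big)G_{\nu-1}. \tag{22}$$
By (20), $\gamma_0=e^{-\sigma\delta^2T^2/4}+o(1)$. We estimate the three sums in turn.

By (18) and (20), the $E$ terms have total norm at most $\sigma\Lambda^2/\sqrt m$.

The $D$ terms are mutually orthogonal, as one sees by tracing over the $r$ lines of the later strip. Their sum has squared norm at most $c_m^2\delta^4T^3=o(1)$.

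The sum of the $B$ terms is not small in the norm $\|\cdot\|$, but it is small in the norm $s_1$. Take $y,y'$ as in (4). Let $y_j$ be the orthogonal projection of $y$ onto operators that act trivially on the lines after $r_j$ and have zero partial trace over $r_j$. These subspaces are mutually orthogonal, so $\sum_j\|y_j\|^2\le1$. The operator $\tilde B_jG_{\nu-1}y'^\dagger$ has the same two properties. Hence
$$\Big|\sum_{j\in\nu}\langle y^\dagger\tilde B_jG_{\nu-1}y'^\dagger\rangle\Big|=\Big|\Big\langle\Big(\sum_{j\in\nu}\tilde B_jy_j\Big)^{\!\dagger}G_{\nu-1}y'^\dagger\Big\rangle\Big|\le\Big\|\sum_{j\in\nu}\tilde B_jy_j\Big\| .$$
The earlier gates share only $l$ lines with strip $\nu$, so (6) gives $\langle\tilde B_j\tilde B_{j'}\rangle_l=\langle B_jB_{j'}\rangle_l$. The $y_j$ act only on $r$ lines, and (19) yields
$$\Big\|\sum_{j\in\nu}\tilde B_jy_j\Big\|^2=\sum_{j,j'\in\nu}\big\langle y_j^\dagger\langle B_jB_{j'}\rangle_l\,y_{j'}\big\rangle\le2\sigma n_\nu\sum_{j\in\nu}\|y_j\|^2 . \tag{23}$$
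Summing over $\nu$ with the Cauchy–Schwarz inequality and (20), we find that the $B$ terms contribute at most $\Lambda\sqrt{2\sigma/m}$ to $s_1$.

Altogether,
$$s_1\big(W_t-e^{-\sigma\delta^2T^2/4}G_0\big)\le\frac{\sigma\Lambda^2+\sqrt{2\sigma}\,\Lambda}{\sqrt m}+o(1). \tag{24}$$
The left side does not depend on $m$, so it tends to zero as $\delta\to0$.

For $t\le\Lambda/\delta$ choose $T=t$. The Schmidt coefficients of $W_t$ then approach those of $e^{-\sigma\delta^2t^2/4}$ times the identity. For $t>\Lambda/\delta$ choose $T=\lfloor\Lambda/\delta\rfloor$. Since $s_1(G_0)\le1$, we get $s_1(W_t)\le e^{-\sigma\Lambda^2/4}+o(1)$. As $\Lambda$ is arbitrary,
$$\sup_t\big|s_1(W_t)-e^{-\sigma\delta^2t^2/4}\big|\to0,\qquad \sup_ts_2(W_t)\to0\qquad(\delta\to0). \tag{25}$$
Finally $s_1^4\le\Pi\le s_1^4+s_2^2$, and changing $t$ by one changes the gaussian by $O(\delta)$. Therefore
$$\sup_t\big|F^\infty_{\rm P}(t)-e^{-2\sigma\delta^2t^2}\big|\to0\qquad(\delta\to0). \tag{26}$$

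*2.2.3. Long times at fixed perturbation.* If $g_\delta$ is also dual-unitary, we can bound the decay rate at arbitrarily late times. In that case
$$s_1(W_{t+t'})\le s_1(W_t)\,s_1(W_{t'}). \tag{27}$$

To prove this, let $R$ be the rectangle $j\le t$, $k\le t'$, and $R_\delta$ its perturbed version. Then $W_{t+t'}=R^\dagger(W_t\otimes W_{t'})R_\delta$. Take Schmidt decompositions
$$W_t=\sum_\alpha s_\alpha\,e_\alpha\otimes\hat e_\alpha,\qquad W_{t'}=\sum_\beta s'_\beta\,\hat f_\beta\otimes f_\beta,$$
where hats mark operators on lines outside the rectangle. Let $y_\beta$ be the component of $y$ along $\hat f_\beta$, and $y'_\alpha$ that of $y'$ along $\hat e_\alpha$. With $\mathcal R(O)=R^\dagger OR_\delta$, and round brackets for the operator inner product,
$$\begin{aligned}\langle(y\otimes y')^\dagger W_{t+t'}\rangle&=\sum_{\alpha,\beta}s_\alpha s'_\beta\,(y_\beta\otimes y'_\alpha|\mathcal R|e_\alpha\otimes f_\beta)\\&=\Big(\sum_\beta s'_\beta\,y_\beta\otimes\bar f_\beta\Big|\mathcal R^{T_l}\Big|\sum_\alpha s_\alpha\,e_\alpha\otimes\bar y'_\alpha\Big).\end{aligned}$$
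As a matrix $\mathcal R=R^\dagger\otimes R_\delta^T$, so its partial transpose $\mathcal R^{T_l}$ is unitary. The two vectors have norms at most $s_1'$ and $s_1$, which proves (27).

Now put $T=\lfloor\Lambda/\delta\rfloor$. By (25), $s_1(W_T)\le e^{-\sigma\Lambda^2/5}$ for small $\delta$. For $t>T$ we have $\lfloor(t-1)/T\rfloor\ge\delta t/(2\Lambda)$. Using $\Pi\le s_1^2$, we find that for every $\Lambda$ there is a $\delta_0>0$ with
$$F_{\rm P}^\infty(t)\le\exp\big(-\tfrac25\sigma\Lambda\,\delta t\big)\qquad\text{for all }\delta<\delta_0\text{ and all }t>\Lambda/\delta . \tag{28}$$

*2.2.4. Non-ergodic regime.* Let $X,Y,Z$ be the Pauli matrices and consider the qubit family
$$w=(u\otimes v)\,e^{-iJZ\otimes Z},\qquad a=Z\otimes Z,\qquad u,v\in SU(2). \tag{29}$$
Both $g$ and $g_\delta$ are dual-unitary. Every member satisfies (9) with $b=a$ and $\sigma=1$, so all members have the same linear response. Section 3.2 shows that almost all of them are mixing. The member $u=v=1$ is the integrable dual-unitary XXZ circuit, which we now solve.

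Here $W_t=\exp(-i\delta\sum_{\Delta_t}Z_{r_j}Z_{l_k})$ is diagonal. Thus $\Pi(t)$ is the expectation of
$$\exp\Big(-i\delta\sum_{\Delta_t}(\epsilon_j-\epsilon'_j)(\eta_k-\eta'_k)\Big)$$
over independent uniform signs $\epsilon_j,\epsilon'_j,\eta_k,\eta'_k$. Averaging over $\epsilon$ and $\epsilon'$ gives
$$\Pi(t)=\mathbb E\prod_{n=1}^t\cos^2(2\delta S_n),\qquad S_n=\frac12\sum_{k\le n}(\eta_k-\eta_k'). \tag{30}$$

Let $\delta\to0$ and $\delta t\to\tau$. Then $\delta\max_n|S_n|\to0$ in probability. By Donsker's theorem the product converges in law to $\exp(-2\tau^2\int_0^1\mathcal B^2)$, with $\mathcal B$ a standard Brownian motion. The Cameron–Martin formula [16] states that $\mathbb E\exp(-\frac{c^2}2\int_0^1\mathcal B^2)=(\cosh c)^{-1/2}$. Hence
$$F_{\rm P}^\infty(t)\to\frac1{\cosh2\tau}. \tag{31}$$
The mixing hypothesis in (26) thus cannot be dropped. This is a quantum counterpart of the product fields for which the classical central limit theorem fails [13].

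For a bound at fixed $\delta$, keep in (30) only the walks with $|S_n|\le\rho$ for all $n$. The function $\cos(\pi S/(2\rho+2))$ is an eigenfunction of the walk killed at $\pm(\rho+1)$, with eigenvalue $\cos^2(\pi/(4\rho+4))$. It equals $1$ at the origin and never exceeds $1$. So for $2\delta\rho<\pi/2$,
$$\Pi(t)\ge\Big[\cos(2\delta\rho)\,\cos\frac{\pi}{4\rho+4}\Big]^{2t}.$$
With $\rho=\lfloor\sqrt{\pi/(8\delta)}\rfloor$ the right side is $e^{-(\pi+o(1))\delta t}$. For small $\delta$ we therefore have
$$F^\infty_{\rm P}(t)\ge e^{-7\delta t}\qquad\text{for all }t. \tag{32}$$

For $\delta t\le18$, compare (26) with (31), using $\cosh2\tau<e^{2\tau^2}$ for $\tau>0$. For $\delta t>18$, compare (32) with (28) at $\Lambda=18$. We conclude: *for every mixing member of (29), every $\tau_0>0$ and all sufficiently small $\delta$, the purity fidelity $F_{\rm P}^\infty$ lies strictly below that of the integrable member at all times $t\ge\tau_0/\delta$.*

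### 2.3. State averaged purity fidelity

It remains to pass from operators to states. In this step the gate is arbitrary. Let $6t\le\ell$. The gates outside the cones leave the distribution of the initial state unchanged.

The sites of the central system that enter the cones have total dimension $d\le q^{2t}$, and its other sites have dimension $d'=q^{L_{\rm c}}/d$. Let $p_1,\dots,p_d$ be the Schmidt weights of $\psi_{\rm c}$ between these two sets. Let $\omega_{\rm c}$ be the state with the same Schmidt vectors and equal weights. Then
$$\|\psi_{\rm c}-\omega_{\rm c}\|^2=\sum_i\big(\sqrt{p_i}-d^{-1/2}\big)^2\le d\sum_ip_i^2-1 .$$
Lubkin's formula [17], $\langle\sum_ip_i^2\rangle_\psi=(d+d')/(dd'+1)$, bounds the average of the right side by $d/d'\le q^{-\ell/3}$. The same holds for the environment. Replacing $\psi$ by $\omega_{\rm c}\otimes\omega_{\rm e}$ thus moves the echoed state by at most $2q^{-\ell/6}$ on average.

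The map $y\mapsto y|\omega_{\rm c}\rangle$ is an isometry from operators on the cone sites to vectors, and likewise for $\omega_{\rm e}$. After the replacement, the Schmidt coefficients of the echoed state are therefore exactly $s_i(W_{t_1})s_{i'}(W_{t_2})$. Each Schmidt coefficient is a 1-Lipschitz function of the state. So is $F_{\rm P}^{1/4}$, being the Schatten 4-norm of the coefficient matrix. Hence
$$\big\langle|F_{\rm P}(t)-F^\infty_{\rm P}(t)|\big\rangle_\psi\le8q^{-\ell/6}. \tag{33}$$
Together with (25) and (26), this proves our main result.

**Theorem.** *Let $g$ be dual-unitary and mixing, and let $a$ be any perturbation with $\sigma>0$. There is a function $\varepsilon(\delta)$, depending only on $g$ and $a$ and tending to zero as $\delta\to0$, such that for all sizes and all $t\le\ell/6$*
$$\Big\langle\big|F_{\rm P}(t)-e^{-2\sigma\delta^2t^2}\big|\Big\rangle_\psi\le\varepsilon(\delta)+8q^{-\ell/6}. \tag{34}$$
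*The same bound holds for $\langle|\lambda_1-e^{-\sigma\delta^2t^2}|\rangle_\psi$ and $\langle\lambda_2\rangle_\psi$, where $\lambda_1\ge\lambda_2$ are the two largest eigenvalues of $\rho_{\rm c}$.*

The absolute value stands inside the average, so the law holds for typical individual states. The statement on eigenvalues also fixes the entropies in the limit $\delta\to0$, $\delta t\to\tau>0$. Every Rényi entropy of index $\alpha>1$ converges in probability to $\alpha\sigma\tau^2/(\alpha-1)$. The von Neumann entropy is at least $(1-\lambda_1)\ln(1/\lambda_2)$, and so diverges.

## 3. Kicked Ising chain

We turn to the model and the perturbation studied in [1]:
$$U=e^{-iJ\sum_nZ_nZ_{n+1}}\,K^{\otimes L},\qquad K=e^{-i(h_{\rm x}X+h_{\rm z}Z)},\qquad U_\delta=U\,e^{-i\delta\sum_nX_n}. \tag{35}$$
Put $I=e^{-iJZ\otimes Z}$, and let $I_{\rm ev}$ and $I_{\rm odd}$ be its products over even and odd bonds. Regrouping the factors in the standard way [8, 10] gives $U^t=I_*\,U(t)\,I_{\rm ev}^\dagger$. Here $I_*$ is $I_{\rm ev}$ or $I_{\rm odd}$, and $U(t)$ is the brickwork circuit with
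$$g=I(K\otimes K)I,\qquad a=I^\dagger(X_1+X_2)I . \tag{36}$$

The factor $I_*$ cancels in the echo. We take $L_{\rm c}$ even and label the sites so that both cuts lie on odd bonds. Then $I_{\rm ev}$ acts separately on the two parts and does not affect the distribution of $F_{\rm P}$. Equations (5) and (33) therefore apply for all values of the parameters.

### 3.1. A bound for the integrable case

Let $h_{\rm z}=0$ and introduce the Majorana operators
$$\chi_{2n-1}=\Big(\prod_{n'<n}X_{n'}\Big)Z_n,\qquad \chi_{2n}=\Big(\prod_{n'<n}X_{n'}\Big)Y_n .$$
Since $X_n=i\chi_{2n-1}\chi_{2n}$ and $Z_nZ_{n+1}=i\chi_{2n}\chi_{2n+1}$, the echo of a cone transforms them by an orthogonal matrix $\Omega$. Let $\sin\theta_i$ be the singular values of the block of $\Omega$ that connects the two sides.

By the cosine–sine decomposition, and up to orthogonal maps of each side separately, $\Omega$ rotates pairs $(\chi_i,\chi_i')$ from opposite sides by the angles $\theta_i$. The one-sided maps are generated by reflections. A reflection is implemented by a one-sided linear combination of Majorana operators times the total parity, and this is a product unitary. The rotations are implemented by $\prod_i(\cos\frac{\theta_i}2+\sin\frac{\theta_i}2\,\chi_i\chi_i')$. The terms of this product are distinct Pauli strings on each side, so they form a Schmidt decomposition. This gives the familiar free-fermion expression
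$$\Pi=\prod_i\big(1-\tfrac12\sin^2\theta_i\big)\ge2^{-\sum_i\sin^2\theta_i}. \tag{37}$$

Restoring the gates outside the cone multiplies $\Omega$ by one-sided maps, so the singular values may be computed on the infinite chain. There $\Omega$ is translation invariant, with $2\times2$ blocks $\Omega_n$, and
$$\sum_i\sin^2\theta_i=\sum_{n>0}n\,|\Omega_n|^2, \tag{38}$$
where $|\cdot|$ is the Frobenius norm. Its symbol is $\Omega(\varphi)=\mathsf u^{-t}\mathsf u_\delta^t$, where
$$\mathsf u=\begin{pmatrix}\cos\alpha&-e^{-i\varphi}\sin\alpha\\ e^{i\varphi}\sin\alpha&\cos\alpha\end{pmatrix}\begin{pmatrix}\cos\beta&\sin\beta\\-\sin\beta&\cos\beta\end{pmatrix},\qquad \alpha=2J,\quad\beta=2h_{\rm x},$$
and $\mathsf u_\delta$ has $\beta+2\delta$ in place of $\beta$. The eigenvalues $e^{\pm i\vartheta}$ of $\mathsf u$ obey $\cos\vartheta=\cos\alpha\cos\beta+\sin\alpha\sin\beta\cos\varphi$.

Suppose the spectrum is gapped, that is, $\alpha\pm\beta\notin\pi\mathbb Z$. Then $\vartheta$ and the eigenprojectors $\mathsf p_\pm$ are smooth in $\varphi$ and $\beta$. With $\phi=\vartheta_\delta-\vartheta$,
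$$\Omega(\varphi)=\cos t\phi+i(\mathsf p_+-\mathsf p_-)\sin t\phi+\mathsf u^{-t}\sum_\pm e^{\pm it\vartheta_\delta}(\mathsf p_{\pm,\delta}-\mathsf p_\pm).$$
Both $\phi$ and $\mathsf p_{\pm,\delta}-\mathsf p_\pm$ are $O(\delta)$, together with their $\varphi$-derivatives. Hence $|\partial_\varphi\Omega|=O(\delta t)$ for $t\ge1$.

By Parseval's identity, $\sum_n|\Omega_n|^2=2$ and $\sum_nn^2|\Omega_n|^2=O(\delta^2t^2)$. The Cauchy–Schwarz inequality then shows that (38) is $O(\delta t)$. Thus there is a constant $c=c(J,h_{\rm x})$ such that, for small $\delta$,
$$F_{\rm P}^\infty(t)\ge e^{-c\,\delta t}\qquad\text{for all }t. \tag{39}$$
This covers the integrable point $J=1$, $h_{\rm x}=1.4$ of [1], and excludes a gaussian in $\delta t$ for its connected division.

### 3.2. Exact law for the self-dual mixing case

Let $h=\sqrt{h_{\rm x}^2+h_{\rm z}^2}>0$ and consider the self-dual curve
$$J=\pi/4,\qquad \sqrt2\,h_{\rm x}\sin h=h . \tag{40}$$
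On it $K=e^{-i\gamma Z}e^{-i\pi X/4}e^{-i\gamma Z}$, where $e^{-2i\gamma}=\sqrt2\,(\cos h-i\,h_{\rm z}h^{-1}\sin h)$.

At $\gamma=0$, the map $O\mapsto g^\dagger Og$ sends $X_1$ to $X_2$ and $Z_1$ to $X_1Z_2$, and similarly with $1\leftrightarrow2$. So $w$ is, up to a phase, the controlled-$Z$ gate in the eigenbasis of $X$. For general $\gamma$, a change of basis on each line brings it to the form
$$w=(e^{-2i\gamma X}\otimes e^{-2i\gamma X})\,{\rm diag}(1,1,1,-1). \tag{41}$$
This gate has a unitary partial transpose and is symmetric in $r$ and $l$. In the original basis, (36) gives $a=-(Y_1Z_2+Z_1Y_2)$. Both partial traces vanish, so $b=a$ and $\sigma=2$.

We verify mixing first at $\gamma=\pi/8$, where (41) defines a Clifford automaton of the fractal type described in [18]. The adjoint of $\Phi_m$ carries a Pauli string on the $r$ lines through a column, with the $l$ line entering as the identity. The result is a signed Pauli string if the $l$ line also leaves as the identity, and zero otherwise.

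Let $r_j$ carry $X^{x_j}Z^{z_j}$, and let the $l$ line reach it carrying $X^{e_j}Z^{f_j}$. Modulo 2, the gate acts as
$$x_j\mapsto x_j+z_j+e_j,\qquad z_j\mapsto z_j+e_j,\qquad f_{j+1}=f_j+x_j,\qquad e_{j+1}=e_j+f_{j+1}.$$
Form the polynomials $x=\sum_jx_j\zeta^j$, and so on, over $\mathbb F_2$. If the string survives, then $(1+\zeta)f=\zeta x$ and $(1+\zeta)e=f$. Hence
$$\begin{pmatrix}x\\z\end{pmatrix}\mapsto\begin{pmatrix}1+\kappa&1\\ \kappa&1\end{pmatrix}\begin{pmatrix}x\\z\end{pmatrix},\qquad \kappa=\frac{\zeta}{(1+\zeta)^2}. \tag{42}$$

This matrix has determinant $1$ and trace $\kappa$. There are finitely many strings, so a non-trivial string that survived forever would be periodic. The matrix would then have a root of unity $\lambda$ as an eigenvalue, and $\kappa=\lambda+\lambda^{-1}$ would be algebraic over $\mathbb F_2$. That is impossible for a non-constant rational function. So the restriction $\Phi_m^0$ of $\Phi_m$ to traceless operators is nilpotent for every $m$.

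For general $\gamma$, $\Phi_m^0$ is a contraction with a real matrix in the Pauli basis. An eigenvalue of modulus one would force
$$\det(1-\Phi_m^0\otimes\Phi_m^0)=0 . \tag{43}$$
This determinant is a Laurent polynomial in $e^{i\gamma}$ with algebraic coefficients, and it equals $1$ at $\gamma=\pi/8$. The chain is therefore mixing whenever $e^{i\gamma}$ is transcendental.

The family (29) is connected, depends analytically on its parameters, and contains the same Clifford gate up to a phase. On that family, (43) can thus hold only on a set of measure zero, as claimed in section 2.2.4.

The theorem now applies. *For all but countably many points of the curve (40),*
$$\Big\langle\big|F_{\rm P}(t)-e^{-4\delta^2t^2}\big|\Big\rangle_\psi\le\varepsilon(\delta)+8\cdot2^{-\ell/6},\qquad t\le\ell/6, \tag{44}$$
*where $\varepsilon(\delta)\to0$ as $\delta\to0$.* At any fixed $\delta t>c/4$ and for small $\delta$, the gaussian lies below the integrable bound (39).

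## 4. Discussion

For mixing dual-unitary chains we have replaced the factorization hypothesis of [1] by a proof that assumes only the decay of two-point correlations. For a connected block the resulting law differs from the predicted one. It is a gaussian on the time scale $1/\delta$, and it does not depend on the length of the chain. The integrable chains treated here decay at most exponentially in $\delta t$. In the family (29) the reversed ordering holds at fixed small $\delta$ and up to arbitrarily late times.

Part of the earlier picture survives. In [1] the echo operator is replaced, in a weak sense, by a decaying multiple of the identity. Equation (24) gives a norm in which this replacement is both true and strong enough to determine the purity. It applies to the echo of the cones, whereas the full echo also contains errors that act on one side only and produce no entanglement. Accordingly, the inequality $F_{\rm P}\ge|F|^4$ becomes an asymptotic equality when $F$ is the fidelity of the cones.

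The exponent in (34) is $2\sigma\delta^2$ times the number of gates in the two cones, to leading order. For $t\gg L$ the cones fill the ring and contain about $Lt/2$ gates, which would give back $\exp(-\sigma L\delta^2t)$. This suggests why the simulations in [1], with $L\le20$, showed an exponential that was independent of the division. We have not proved this crossover.

The theorem also gives no rate for $\varepsilon(\delta)$, and it does not cover the alternating and single-spin divisions. We expect a gaussian for connected blocks in generic chaotic chains without conservation laws as well, with a coefficient involving the butterfly velocity. The argument given here relies on dual unitarity through (6), and that extension remains open.
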